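\documentclass[10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Polynomial Division Approach to the Marzetta--Tucci--Simon Trace Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A singular covariance estimate can be repaired by averaging over random reductions of its dimension. The closed form that Marzetta, Tucci and Simon obtained for this procedure rests on one theorem. For a real diagonal $N\times N$ matrix $D$ and an isotropically random $N\times L$ matrix $\Phi$ with orthonormal columns, it expresses the mean of $\Tr f(\Phi^*D\Phi)$ as a sum of $L$ ratios of determinants. The original proof relies on the theory of Schur polynomials, and the other known route passes through the joint density of the eigenvalues. We give a short proof, for all dimensions and all continuous $f$, that needs neither. The idea is to follow the remainder of a polynomial on division by the characteristic polynomial. On average, removing one dimension differentiates this remainder. The only integral needed to see this is the Laplace transform of an exponential random variable, and the theorem then follows from Cramer's rule.
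\end{abstract}

\section{Introduction}

A covariance matrix estimated from fewer samples than variables cannot be inverted. Marzetta, Tucci and Simon \cite{MTS} proposed to compress it to a random subspace of dimension $L$, invert it there, and average over the subspace. They reduced the computation of the resulting estimator, called $\mathrm{invcov}$, to the cases $f(x)=1/x$ and $f(x)=\log x$ of the average
\begin{equation}\label{avg}
\int_{\Omega_{L,N}}\Tr f(\Phi^*D\Phi)\,d\phi .
\end{equation}
Here $D$ is the diagonal matrix of the $N$ nonzero sample eigenvalues, and $d\phi$ is the unitarily invariant probability measure on $\Omega_{L,N}=\{\Phi\in\C^{N\times L}:\Phi^*\Phi=I_L\}$. Their main result \cite[Theorem 1]{MTS} evaluates \eqref{avg} for every continuous $f$.

The proof in \cite{MTS} imports three results on Schur polynomials: the expansion of $\Tr(A^n)$ in hook shapes, the formula for the Haar average of a Schur polynomial, and the value of a Schur polynomial at the identity. The sequel \cite{TW} uses the same tools. Alternatively, one can find the joint law of the eigenvalues of $\Phi^*D\Phi$ and extract its one--point density, as discussed in Section \ref{related}.

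We prove the theorem without symmetric function theory and without any eigenvalue density. The argument consists of three elementary facts about polynomial division (Section \ref{basic}), one integral over a half--line (Section \ref{funct}), and their combination (Section \ref{exact}). It does not rely on any result from the papers we cite.

As for notation, $A^*$ is the conjugate transpose of $A$, $\|A\|$ is its operator norm, and $\Tr$ is the usual trace. The coefficient of $x^j$ in a polynomial $h$ is written $[x^j]h$. Expectations of polynomials are taken coefficient by coefficient. Throughout, $1\le L\le N$ and $m=N-L$.

\section{New Approach to the Stiefel Average}

\subsection{Remainders in place of eigenvalues}

For an $n\times n$ Hermitian matrix $A$ and a polynomial $g$, put $p_A(x)=\det(xI_n-A)$ and
$$
R_A\,g=\text{the remainder of $g$ on division by $p_A$}.
$$
The operator $R_A$ is linear and takes values in the polynomials of degree less than $n$. It depends only on the eigenvalues of $A$, and it does so continuously because $p_A$ is monic. We will show that
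\begin{equation}\label{key}
\E\big[R_{\Phi^*D\Phi}\,g^{(m)}\big]=(R_D\,g)^{(m)},
\end{equation}
where the superscript denotes the $m$th derivative. The trace in \eqref{avg} is a sum of coefficients of remainders, and each ratio of determinants in \cite{MTS} is a coefficient of a remainder. Identity \eqref{key} converts the one into the other. Its form allows iteration, so only the case $m=1$ needs a computation.

\subsection{Related research}\label{related}

\subsubsection{Eigenvalues of random corners}
Baryshnikov \cite{Bar} computed the joint eigenvalue density for $L=N-1$. The usual derivation starts from formula \eqref{secular} below, establishes interlacing, and evaluates a Jacobian by the Cauchy determinant \cite{FZ}. We borrow its starting formula and none of the later steps. Iterating this density gives Olshanski's determinant of splines \cite{Ol}; see also \cite{Far,Kui}.

The closest earlier work is that of Metcalfe \cite{Met}. Starting from Baryshnikov's result, he shows that the eigenvalues of the corners form a determinantal process and computes its kernel. At level $L<N$ this is the integral kernel of the map $g^{(m)}\mapsto(R_Dg)^{(m)}$. Thus \eqref{key} is implicit in his work, and the formula for \eqref{avg} can be recovered from the diagonal of his kernel. What we believe to be new is the direct proof of \eqref{key} and its use as a route to the theorem.

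\subsubsection{Classical ingredients}
The map $g^{(m)}\mapsto(R_Dg)^{(m)}$ is the one--variable case of mean value interpolation \cite{Good,Wal}. The case $m=1$, $g=p_D$ of \eqref{key} is the known fact that the mean characteristic polynomial of a compression to a random hyperplane is $p_D'/N$; see \cite{Bar2}. Expansion \eqref{gen} is Hermite's formula for the interpolation error, written as a series. Using $1/S=\int_0^\infty e^{-tS}dt$ is a standard device for ratios of Gaussian quadratic forms; see \cite{BK}.

\section{Basic Properties of the Remainder}\label{basic}

In this section $A$ is an $n\times n$ Hermitian matrix, and $f$ and $g$ are polynomials.

\subsection{The trace is a sum of coefficients}

On the polynomials of degree less than $n$, the map $h\mapsto R_A(xh)$ is represented by the companion matrix $M$ of $p_A$. This matrix has the same eigenvalues as $A$, with multiplicities, so $\Tr f(A)=\Tr f(M)$. Since $f(M)$ represents $h\mapsto R_A(fh)$, computing its trace in the monomial basis gives
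\begin{equation}\label{trace}
\Tr f(A)=\sum_{j=0}^{n-1}[x^j]\,R_A(x^jf).
\end{equation}

\subsection{The coefficients are ratios of determinants}

Let $D=\diag(d_1,\dots,d_N)$ have distinct real entries. Let $\Delta(D)$ be the Vandermonde matrix whose rows are $(d_i^{\,j})_{i=1}^N$ for $j=N-1,\dots,1,0$, in this order. Since $g$ and $R_Dg$ agree at every $d_i$, the row $(g(d_i))_{i=1}^N$ is the combination of these rows with coefficients $[x^j]R_Dg$. By Cramer's rule,
\begin{equation}\label{cramer}
[x^j]\,R_D\,g=\frac{\det G}{\det\Delta(D)},
\end{equation}
where $G$ is $\Delta(D)$ with $(g(d_i))_{i=1}^N$ in place of $(d_i^{\,j})_{i=1}^N$.

\subsection{The remainders have a rational generating function}

For large $|z|$ we have
\begin{equation}\label{gen}
F_A(x,z):=\frac{p_A(x)}{(z-x)\,p_A(z)}
=\sum_{\ell\ge0}\frac{x^\ell-R_A(x^\ell)}{z^{\ell+1}} .
\end{equation}
To see this, expand
$$
\frac1{z-x}=F_A(x,z)+\frac1{p_A(z)}\cdot\frac{p_A(z)-p_A(x)}{z-x}
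$$
in powers of $1/z$ and take the coefficient of $z^{-\ell-1}$. The result writes $x^\ell$ as a polynomial multiple of $p_A(x)$ plus a polynomial of degree less than $n$. The latter must be $R_A(x^\ell)$, which proves \eqref{gen}.

The function $F_A$ is $p_A(x)$ times a product of $n+1$ geometric series. Hence, for any $r>0$, \eqref{gen} converges uniformly for $\|A\|\le r$, $|x|<r$ and $|z|>2r$. In this range it may be averaged over $A$ and differentiated term by term.

\section{Functional Equation for the Remainder}\label{funct}

We first remove a single dimension.

\begin{prop}\label{step}
Let $B$ be an $n\times n$ Hermitian matrix, $n\ge2$, and let $V$ be an $n\times n$ Haar unitary matrix. Let $C$ be $V^*BV$ with its last row and column deleted. Then for every polynomial $g$,
$$
\E\big[R_C\,g'\big]=(R_B\,g)' .
$$
\end{prop}

\begin{proof}
By invariance we may take $B=\diag(b_1,\dots,b_n)$, and by continuity we may take the $b_i$ distinct. Write $p=p_B$. The polynomial $p_C$ is the last diagonal cofactor of $xI_n-V^*BV$. Therefore
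\begin{equation}\label{secular}
p_C(x)=p(x)\sum_{j=1}^n\frac{|v_j|^2}{x-b_j},
\end{equation}
where $v$ is the last column of $V$. In particular $p_C(b_i)=|v_i|^2p'(b_i)$.

The vector $v$ is distributed as a normalized standard complex Gaussian vector. We may thus take $|v_j|^2=\xi_j/(\xi_1+\dots+\xi_n)$, with $\xi_j$ independent exponential variables of mean one. Fix $r>\|B\|\ge\|C\|$ and a real $z>2r$. The normalization cancels in $p_C(b_i)/p_C(z)$, and
$$
F_C(b_i,z)=\frac{p'(b_i)}{(z-b_i)\,p(z)}\cdot\frac{\xi_i}{S},
\qquad S=\sum_{j=1}^n\frac{\xi_j}{z-b_j}.
$$
For $c\ge0$ we have $\E[e^{-c\xi_j}]=(1+c)^{-1}$ and $\E[\xi_je^{-c\xi_j}]=(1+c)^{-2}$. By independence, for $t\ge0$,
$$
\E\big[\xi_ie^{-tS}\big]=\frac{(z-b_i)\,p(z)}{(z+t-b_i)\,p(z+t)} .
$$
Integrating over $t\ge0$ gives $\E[\xi_i/S]$, the integrand being positive. With $s=z+t$ we obtain
$$
\E\,F_C(b_i,z)=\int_z^\infty\frac{p'(b_i)}{(s-b_i)\,p(s)}\,ds .
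$$
Since $p(b_i)=0$, the integrand is $\partial_xF_B(x,s)$ at $x=b_i$. Hence
$$
-\partial_z\,\E\,F_C(x,z)=\partial_xF_B(x,z)\qquad\text{at }x=b_i .
$$

Now insert \eqref{gen} and compare the coefficients of $z^{-\ell-1}$. For $g=x^\ell$ with $\ell\ge1$, this gives
$$
g'-\E\big[R_C\,g'\big]=g'-(R_B\,g)'\qquad\text{at }x=b_1,\dots,b_n .
$$
The polynomials $\E[R_C\,g']$ and $(R_B\,g)'$ have degree at most $n-2$ and agree at $n$ points, so they are equal. The case $g=1$ is trivial, and linearity completes the proof.
\end{proof}

\begin{cor}\label{iter}
Identity \eqref{key} holds for every real diagonal $N\times N$ matrix $D$ and every polynomial $g$.
\end{cor}

\begin{proof}
Let $U$ be an $N\times N$ Haar unitary matrix, and let $A_n$ be the upper left $n\times n$ corner of $U^*DU$. Then $R_{A_N}=R_D$, and $A_L$ is distributed as $\Phi^*D\Phi$. Multiplying $U$ on the right by $\diag(V,I_{N-n})$, with $V$ an independent $n\times n$ Haar unitary matrix, preserves the law of $U$ and turns $A_n$ into $V^*A_nV$. Proposition \ref{step}, applied conditionally on $U$, therefore gives
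$$
\E\big[R_{A_{n-1}}h'\big]=\big(\E[R_{A_n}h]\big)'
$$
for every polynomial $h$. Use this for $n=L+1,\dots,N$, with $h=g^{(N-n)}$.
\end{proof}

\section{Exact Formula for the Trace}\label{exact}

Let $D=\diag(d_1,\dots,d_N)$ have distinct real entries, and let $f$ be a continuous real or complex function on $J=[d_{\min},d_{\max}]$. For $0\le k\le L-1$ choose a function $g_k$ on $J$ with
$$
g_k^{(m)}(x)=x^{L-k-1}f(x).
$$
Let $G_k$ be $\Delta(D)$ with $(g_k(d_i))_{i=1}^N$ in place of its row number $k+1$, which is $(d_i^{\,N-k-1})_{i=1}^N$.

The choice of $g_k$ does not affect $\det G_k$. Indeed, two choices differ by a polynomial of degree less than $m$. This changes row $k+1\le L$ by a combination of the last $m$ rows. In \cite{MTS} the choice is $g_k=I^{(N-L)}(x^{L-k-1}f)$, where $I^{(m)}$ is $m$--fold integration from $0$.

\begin{theorem}[Marzetta, Tucci and Simon]\label{main}
For all $1\le L\le N$ and all continuous $f$ on $J$,
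\begin{multline}\label{formula}
\int_{\Omega_{L,N}}\Tr f(\Phi^*D\Phi)\,d\phi\\
=\sum_{k=0}^{L-1}\frac{(N-k-1)!}{(L-k-1)!}\cdot\frac{\det G_k}{\det\Delta(D)} .
\end{multline}
\end{theorem}

\begin{proof}
First let $f$ be a polynomial, so that each $g_k$ is one as well. Apply \eqref{trace} with $j=L-k-1$, and then Corollary \ref{iter}:
\begin{align}
\E\,\Tr f(\Phi^*D\Phi)
&=\sum_{k=0}^{L-1}[x^{L-k-1}]\;\E\big[R_{\Phi^*D\Phi}\,g_k^{(m)}\big]\nonumber\\
&=\sum_{k=0}^{L-1}[x^{L-k-1}]\,(R_D\,g_k)^{(m)}\nonumber\\
&=\sum_{k=0}^{L-1}\frac{(N-k-1)!}{(L-k-1)!}\,[x^{N-k-1}]\,R_D\,g_k .\label{coef}
\end{align}
By \eqref{cramer} this is \eqref{formula}.

Both sides of \eqref{formula} are continuous in $f$ for the uniform norm on $J$. On the left this holds because the eigenvalues of $\Phi^*D\Phi$ lie in $J$. On the right it holds because $g_k$ may be taken to be the $m$--fold integral from $d_{\min}$. The Weierstrass approximation theorem gives the general case.
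\end{proof}

\begin{remark}
The $d_i$ need not be positive or nonzero. Their distinctness, which is implicit in \cite{MTS}, serves only to make $\det\Delta(D)\neq0$. With $f$ extended continuously to the real line, the left side of \eqref{formula} is continuous in $D$. For repeated entries the formula therefore holds with the right side read as a limit. For polynomial $f$, the form \eqref{coef} holds for repeated entries as it stands.
\end{remark}

\subsection{An Example in Dimension Three}

Take $N=3$, $L=2$ and $f(x)=x^2$, so that $g_0=x^4/4$ and $g_1=x^3/3$. Write $p_D=x^3-e_1x^2+e_2x-e_3$. Division gives $[x^2]R_D(x^4)=e_1^2-e_2$ and $[x^1]R_D(x^3)=-e_2$. By \eqref{coef},
$$
\E\,\Tr\big((\Phi^*D\Phi)^2\big)=\frac{e_1^2-e_2}{2}-\frac{e_2}{3}.
$$
This agrees with the second moment computed in \cite[Section VI]{MTS}. For $D=I_3$ it equals $2$, as it must.

\section{Comments}

Beyond unitary invariance, the proof uses one property of Haar measure: the squared moduli of the entries of a column are normalized independent exponential variables. The Laplace transform of these variables shifts $z$ to $z+t$ in the characteristic polynomial. This shift produces one derivative for each dimension removed, which accounts for both the $(N-L)$--fold integrals and the factorials in \eqref{formula}. The argument does not give the joint law of the eigenvalues, for which the methods of Section \ref{related} are still needed.

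\end{document}
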